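\documentclass[12pt, leqno]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cinfloc}{\mathrm{C}^\infty_{\mathrm{loc}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{An elementary proof of the delayed interior area-to-height estimate for the Curve Shortening Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sobnack proved that the height of a Graphical Curve Shortening Flow over an interval is controlled in the interior by the initial area $\Abar$, once time $\Abar/\pi$ has passed. We prove his estimate, with the same waiting time and the same coefficients of area and time, by examining one explicit function at its maximum over a closed rectangle. The proof uses only calculus. It also improves the order of the additive constant at time $(1+\delta)\Abar/\pi$ from $1/\delta$ to $\log(1/\delta)$, and allows area to be counted with sign.
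\end{abstract}

\section{Introduction}\label{SEC:intro}

A family of planar curves moves by the \emph{Curve Shortening Flow (CSF)} if its normal velocity is its curvature. Closed embedded curves shrink to round points, by the work of Gage \& Hamilton and Grayson (\cite{GH86, Gra87}). Entire locally Lipschitz graphs flow for all time and stay graphical, by the work of Ecker \& Huisken (\cite{EH89, EH91}).

The graphical theory rests on interior estimates, and these have been proved under progressively weaker control of the initial function. Ecker \& Huisken used a local Lipschitz bound. Evans \& Spruck showed in \cite{ES92} that a local height bound is enough (see also \cite{CM04}), and Chou \& Kwong showed in \cite{CK20} that a local $\LL^p$--bound with $p>1$ is enough. In each case the flow is controlled at every positive time. This paper concerns the endpoint $p=1$, where one has to wait.

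\subsection{The delayed framework}\label{sec:framework}

A \emph{Graphical Curve Shortening Flow (GCSF)} is a smooth solution $u=u(x,t)$ of
\begin{equation}\tag{GCSF}\label{GCSF}
\pd_t u=\frac{\pd_x^2u}{1+(\pd_xu)^2}=\pd_x[\tan^{-1}(\pd_xu)].
\end{equation}
Sobnack \& Topping discovered in \cite{ST24} that a non-negative GCSF over $\R$ with initial area $\Abar$ obeys height and gradient bounds, depending only on $\Abar$ and $t$, after the \emph{magic time} $\Abar/\pi$. They also showed that no such bounds hold up to that time. In \cite{ST26} they found a similar delay for non-graphical curves with radial ends.

Those results are global. The interior version, Theorem \ref{thm:main} below, is the main result of Sobnack's paper \cite{Sob25}, and we know of no proof other than his. He attaches two vertical half-lines to a graph lying above the initial datum, and evolves the resulting curve using the theory of Chou \& Zhu (\cite{CZ98}). Angenent's Intersection Principle (\cite{Ang91}) shows that this auxiliary flow is graphical. Its ends are controlled by Angenent ovals, Ecker \& Huisken's gradient estimate and parabolic regularity theory. This supplies boundary values for a version of the Harnack quantity of \cite{ST24}. The resulting Harnack inequality gives a one-sided gradient bound and then a height bound, which the Avoidance Principle transfers to the original flow.

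Our aim is to prove the same theorem directly from \eqref{GCSF}, with none of these tools.

\subsection{Main results}\label{sec:results}

We write $J_r:=(-r,r)$. A function in $\Cinfloc(J_1\times[0,T))$ is smooth down to $t=0$, and nothing is assumed about its behaviour as $x\to\pm1$.

\begin{thm}[Delayed $\LL^1_{\mathrm{loc}}$-to-$\LL^\infty_{\mathrm{loc}}$--estimate; {\cite[\S1.2]{Sob25}}]\label{thm:main}
For each $\delta>0$ there is a constant $C(\delta)<\infty$ with the following property. If $u\in\Cinfloc(J_1\times[0,T))$ is a GCSF with $u_0:=u(\,\cdot\,,0)\in\LL^1(J_1)$, and $t_\star:=\|u_0\|_{\LL^1(J_1)}/\pi$, then
\begin{equation}\label{main}
|u(0,t)|\leq C(\delta)+\frac12\|u_0\|_{\LL^1(J_1)}+\frac{\pi t}{2}
\end{equation}
whenever $(1+\delta)\,t_\star\leq t<T$.
\end{thm}

At no extra cost, our argument gives the following more precise statement. Its hypothesis permits cancellation between the positive and negative parts of $u_0$, like the swept area hypothesis in \cite{ST26}.

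\begin{thm}[Signed area version]\label{thm:signed}
Let $u\in\Cinfloc(J_1\times[0,T))$ be a GCSF, and let $\Abar<\infty$ be such that $u_0:=u(\,\cdot\,,0)$ satisfies
\begin{equation}\label{signedarea}
\left|\int_y^z u_0(x)\dd x\right|\leq\Abar\qquad\text{for all }y,z\in J_1.
\end{equation}
Then, for $\Abar/\pi<\tau<T$,
\begin{equation}\label{signed}
|u(0,\tau)|\leq\frac{\Abar}{2}+\frac{\pi\tau}{2}+16+4\log\frac{4\pi\tau}{\pi\tau-\Abar}.
\end{equation}
\end{thm}

In particular, one may take $C(\delta)=22+4\log(1+1/\delta)$ in Theorem \ref{thm:main}. The proof in \cite[\S3]{Sob25} gives $1+1/\delta$, which is smaller for moderate or large $\delta$ but grows much faster as $\delta\searrow0$. We have not optimised the absolute constants.

Both theorems are proved in \S\ref{SEC:height}. We regard $u$ as the gradient of an \emph{area function}, and in \S\ref{SEC:area} we prove an interior gradient estimate for such functions.

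Several ingredients are borrowed. The area function and its evolution equation come from \cite[\S2]{ST24} and \cite[\S2]{Sob25}, and parallel the potential used by Topping \& Yin in \cite{TY17}. Up to a constant, the equation is the one-dimensional potential equation of Lagrangian mean curvature flow (see e.g.~\cite{SW02}, and \cite{BWW24} for interior gradient bounds on convex solutions). The idea of working with the smaller of two complementary areas is taken from \cite[\S3]{Sob25}. Proving a gradient bound with a cut-off that depends on the solution is Korevaar's method (\cite{Kor86}). It was adapted to mean curvature flow in \cite{EH91}, and Colding \& Minicozzi used it in \cite{CM04} with a cut-off vanishing at the initial time. What we add is the application of this method to the area function, with the test function \eqref{test}.

The auxiliary flows are used once more in \cite{Sob25}, to prove the next estimate. In \S\ref{SEC:Lp} we obtain it from Theorem \ref{thm:main} by scaling.

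\begin{thm}[Instantaneous $\LL^p_{\mathrm{loc}}$-to-$\LL^\infty_{\mathrm{loc}}$--estimate; {\cite[\S1.2]{Sob25}}, cf.~\cite{CK20}]\label{thm:Lp}
There is a universal constant $C<\infty$ such that, if $1<p<\infty$ and $u\in\Cinfloc(J_1\times[0,T))$ is a GCSF with $u_0:=u(\,\cdot\,,0)\in\LL^p(J_1)$, then
\[
|u(0,t)|\leq C\left(1+\frac{\|u_0\|_{\LL^p(J_1)}^{p/(p-1)}}{t^{1/(p-1)}}+t\right)\qquad\text{for }0<t<T.
\]
\end{thm}

The construction of flows from non-atomic Radon measures in \cite[\S5]{Sob25} relies on the Harnack inequality only through Theorem \ref{thm:main}. We do not repeat that construction.

\section{A local estimate for area functions}\label{SEC:area}

This section contains the one computation on which the paper rests.

\begin{defn}[Area function]\label{defn:area}
Let $\tau>0$. An \emph{area function} on $J_1\times[0,\tau]$ is a \emph{non-negative} solution $\A\in\Cinfloc(J_1\times[0,\tau])$ of
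\begin{equation}\label{areaeq}
\pd_t\A=\frac\pi2+\tan^{-1}(\pd_x^2\A).
\end{equation}
No boundary condition is imposed.
\end{defn}

\begin{prop}[Interior gradient estimate]\label{prop:grad}
If $\A$ is an area function on $J_1\times[0,\tau]$ and $m:=\A(0,\tau)<\pi\tau$, then
\begin{equation}\label{grad}
|\pd_x\A(0,\tau)|\leq m+16+4\log\frac{2\pi\tau}{\pi\tau-m}.
\end{equation}
\end{prop}

\begin{proof}
The hypotheses are unchanged by the reflection $x\mapsto-x$, so it is enough to bound $\pd_x\A(0,\tau)$ from above. Write
\[
u:=\pd_x\A,\qquad v:=\pd_xu,\qquad\phi:=\pd_t\A=\frac\pi2+\tan^{-1}(v).
\]
Differentiating \eqref{areaeq} in $x$ shows that $u$ solves \eqref{GCSF}. Fix $0<r<1$, and on the closed rectangle $[-r,r]\times[0,\tau]$ define
\begin{equation}\label{test}
N:=(r+x)u-\A,\qquad g:=\pi t-\A,\qquad\Phi:=(r-x)\,g\,e^{N/4}.
\end{equation}
Since $\Phi(0,\tau)>0$, the function $\Phi$ attains a positive maximum at some point $(x_0,t_0)$. At that point $x_0<r$ and $g>0$. As $\A\geq0$, the latter forces $t_0>0$. We claim that
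\begin{equation}\label{claim}
N(x_0,t_0)\leq16.
\end{equation}

Suppose not. Then $(r+x_0)\,u(x_0,t_0)>16$, again because $\A\geq0$. Hence $x_0>-r$ and $u(x_0,t_0)>8$. Near $(x_0,t_0)$, set
\[
Q:=4\log\Phi=N+4\log g+4\log(r-x),\qquad a:=\frac ug,\qquad b:=\frac1{r-x}.
\]
Using $\pd_xN=(r+x)v$, $\pd_xg=-u$ and $\pd_tg=\pi-\phi$, we find
\begin{align}
\pd_xQ&=(r+x)v-4(a+b),\label{Qx}\\
\pd_x^2Q&=(r+x)\pd_x^2u+v-\frac{4v}{g}-4(a^2+b^2),\label{Qxx}\\
\pd_tQ&=(r+x)\pd_tu-\phi+\frac{4(\pi-\phi)}{g}.\label{Qt}
\end{align}

We now evaluate at $(x_0,t_0)$. Since $|x_0|<r$ and $t_0>0$, we have $\pd_xQ=0$, $\pd_x^2Q\leq0$ and $\pd_tQ\geq0$. Since $a,b>0$ and $0<r+x_0<2$, equation \eqref{Qx} gives $v>2(a+b)>0$. Consequently
\begin{equation}\label{steep}
gv>2u>16,\qquad4(a^2+b^2)<v^2,\qquad\phi>\frac\pi2,\qquad\pi-\phi=\tan^{-1}\Big(\frac1v\Big)<\frac1v.
\end{equation}
When we combine \eqref{Qxx} and \eqref{Qt}, the terms containing $r+x$ cancel by \eqref{GCSF}. Then \eqref{steep} gives
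\begin{align*}
0\leq\pd_tQ-\frac{\pd_x^2Q}{1+v^2}
&=-\phi-\frac{v}{1+v^2}+\frac4g\left(\pi-\phi+\frac{v}{1+v^2}\right)+\frac{4(a^2+b^2)}{1+v^2}\\
&<-\frac\pi2+\frac{8}{gv}+1<\frac{3-\pi}{2}<0.
\end{align*}
This contradiction proves \eqref{claim}.

Finally, $r-x\leq2r$ and $g\leq\pi\tau$ on the rectangle, so \eqref{claim} yields
\[
r\,(\pi\tau-m)\,e^{(r\,u(0,\tau)-m)/4}=\Phi(0,\tau)\leq\Phi(x_0,t_0)\leq2r\,\pi\tau\,e^4.
\]
Taking logarithms and letting $r\nearrow1$ gives \eqref{grad}.
\end{proof}

\begin{rem}[The choice of $\Phi$]
Each factor of $\Phi$ deals with one side of the parabolic boundary: $r-x=0$ on the right, $g\leq0$ at the bottom, and $N\leq0$ on the left. Where $u>0$, both cut-offs decrease in $x$, so the graph of $u$ must rise steeply at an interior maximum. The area function then grows at a rate close to $\pi$, which offsets the term $\pi t$ in $g$. This is how the constant $\pi$ of the magic time enters the proof.
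\end{rem}

\section{The delayed interior area-to-height estimate}\label{SEC:height}

It remains to attach two area functions to a given GCSF. After the magic time, Proposition \ref{prop:grad} applies to at least one of them.

\begin{proof}[Proof of Theorem \ref{thm:signed}]
By \eqref{signedarea}, every primitive of $u_0$ has oscillation at most $\Abar$ on $J_1$. Let $\A_0$ be the primitive with infimum zero, so that $0\leq\A_0\leq\Abar$. Define
\begin{align*}
\A^+(x,t)&:=\A_0(x)+\int_0^t\Big(\frac\pi2+\tan^{-1}[\pd_xu(x,s)]\Big)\dd s,\\
\A^-(x,t)&:=\Abar-\A_0(x)+\int_0^t\Big(\frac\pi2-\tan^{-1}[\pd_xu(x,s)]\Big)\dd s.
\end{align*}
Both are smooth and non-negative on $J_1\times[0,\tau]$. By \eqref{GCSF},
\[
\pd_x\A^\pm(x,t)=\pm\left(u_0(x)+\int_0^t\pd_tu(x,s)\dd s\right)=\pm u(x,t).
\]
Hence $\pd_t\A^\pm=\frac\pi2+\tan^{-1}(\pd_x^2\A^\pm)$, and both are area functions.

Since $\A^++\A^-=\Abar+\pi t$, one of the two takes at $(0,\tau)$ a value
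\[
m\leq\frac{\Abar+\pi\tau}{2},\qquad\text{so that}\qquad\pi\tau-m\geq\frac{\pi\tau-\Abar}{2}>0.
\]
Proposition \ref{prop:grad}, applied to that function, gives \eqref{signed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(1+\delta)\,t_\star\leq t<T$. If $t=0$, then $u_0\equiv0$ and there is nothing to prove. Otherwise $t-t_\star\geq\delta t/(1+\delta)>0$. We may therefore apply Theorem \ref{thm:signed} with $\tau=t$ and $\Abar=\|u_0\|_{\LL^1(J_1)}=\pi t_\star$. This gives \eqref{main}, because
\[
16+4\log\frac{4t}{t-t_\star}\leq22+4\log\Big(1+\frac1\delta\Big)=:C(\delta).\qedhere
\]
\end{proof}

\section{The instantaneous \texorpdfstring{$\LL^{p}_{\mathrm{loc}}$-to-$\LL^\infty_{\mathrm{loc}}$}{Lp-to-L-infinity}--estimate}\label{SEC:Lp}

When $p>1$, H\"older's inequality tells us how far to shrink the interval so that its magic time has already passed.

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
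Fix $t\in(0,T)$, put $q:=p/(p-1)$ and $M:=\|u_0\|_{\LL^p(J_1)}$, and define $r\in(0,1]$ by
\[
\frac1r=1+2\Big(\frac Mt\Big)^q.
\]
Then $\|u_0\|_{\LL^1(J_r)}\leq(2r)^{1/q}M\leq t$. The rescaled GCSF $(x,s)\mapsto r^{-1}u(rx,r^2s)$ therefore has initial $\LL^1(J_1)$--norm at most $t/r^2$. Apply Theorem \ref{thm:main} to it at time $s=t/r^2$, with $\delta=\pi-1$, and multiply by $r$. We obtain
\[
|u(0,t)|\leq C(\delta)\,r+\frac{1+\pi}{2}\cdot\frac tr\leq C(\delta)+\frac{1+\pi}{2}\left(t+\frac{2M^q}{t^{q-1}}\right).
\]
As $q-1=1/(p-1)$, this is the required bound.
\end{proof}

\end{document}
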